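\documentclass[a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, tcolorbox, enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{topsep=2pt, partopsep=0pt, itemsep=2pt, parsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claim}{\par\vspace{0.5em}\noindent\textit{Claim.} \ignorespaces}{\par\vspace{0.5em}}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim.} \ignorespaces}{\hfill$\triangleleft$\par\vspace{0.5em}}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OPT}{\mathtt{OPT}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\sign}{sign}

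\title{Tight Bounds for Online Metric TSP with Extra Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In the \emph{online metric traveling salesperson problem}, $n$ points are revealed one at a time, and each must be committed to a free cell of an array with $m \geq n$ cells.
  The cost is the length of the walk through the stored points from left to right.
  Bertram [ESA'25] proved that the optimal competitive ratio is $\Theta(\sqrt n)$ when $m = n$.
  For $m = (1+\eps)n$ with $\eps \leq 1$, an upper bound of $O(\eps^{-1}\log^3 n)$ has since been found, while the best-known lower bound for constant $\eps$ is $\Omega(\log n/\log\log n)$.

  We determine the optimal deterministic competitive ratio for all $n \leq m \leq n\log n$.
  It is $\Theta(\eps^{-1}\log^3(2\eps^2 n))$, where $\eps = \max\{m/n-1,\, n^{-1/2}\}$.
  For \emph{online sorting}, where the points are reals spanning $[0,1]$, we determine the ratio for every $m \geq n$.
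  It is $\Theta(1+\eps^{-1}\log^2(2\eps^2 n))$.
  In particular, with $2n$ cells the two problems have ratios $\Theta(\log^3 n)$ and $\Theta(\log^2 n)$.
\end{abstract}

\section{Introduction}

\subsection{Problem definition}

An instance of the \emph{online metric traveling salesperson problem} (online metric TSP) consists of points $x_1, \ldots, x_n$ of a metric space $(M,d)$, not necessarily distinct, and an array $A$ with $m \geq n \geq 2$ cells.
The algorithm knows $n$ and $m$.
It must store each point permanently in an empty cell before it sees the next one.
Its cost is the length of the walk that visits the stored points from left to right, skipping the empty cells.
We compare this cost with $\OPT$, the length of a shortest walk through all the points, which the algorithm is not told.

\emph{Online sorting} is the special case where the points lie in $[0,1]$ and include $0$ and $1$.
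Here $\OPT = 1$ is known in advance.

Throughout the paper, we measure the extra space by
\[
  \eps = \max\{m/n-1,\; n^{-1/2}\}.
\]

\subsection{Prior work}

Online sorting is due to Aamand, Abrahamsen, Beretta, and Kleist~\cite{packing}, who showed that its deterministic competitive ratio is $\Theta(\sqrt n)$ for $m=n$.
Abrahamsen, Bercea, Beretta, Klausen, and Kozma~\cite{online-tsp} extended the lower bound to randomized algorithms and introduced the metric version.
Bertram~\cite{bertram} gave an $O(\sqrt n)$-competitive algorithm for $m=n$ in every metric space, and asked what can be done with extra space.

For online sorting with constant $\eps$, a deterministic lower bound of $\Omega(\log n/\log\log n)$ and a subpolynomial upper bound appear in~\cite{packing}.
Nirjhor and Wein~\cite{nw} obtained a quasi-polylogarithmic ratio.
Independently, Azar, Panigrahi, and Vardi~\cite{apv-sorting} obtained $O(\eps^{-1}\log^2 n)$, for $\eps$ up to $\log^2 n$.

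For general metrics and $\eps \leq 1$, Azar, Panigrahi, and Vardi~\cite{apv-tsp} and Aamand et al.~\cite{scheduling} independently obtained $O(\eps^{-1}\log^3 n)$, and $O(\eps^{-1}\log^2 n)$ when $\OPT$ is given.
The former paper also proves a lower bound of $\Omega(1/\delta)$ for $m = n^{1+\delta}$, which is at best $\Omega(\log n/\log\log n)$.
It asks how much extra space a polylogarithmic ratio requires.
See~\cite{dynamic} for a recent overview, including the variants with random inputs or recourse.

\subsection{Our results}

Our main result extends Bertram's bound, which is the case $\eps = n^{-1/2}$, to a tight trade-off between space and cost.

\begin{theorem}\label{main}
  For $n \leq m \leq n\log n$, the optimal competitive ratio of deterministic algorithms for online metric TSP is
  \[
    \Theta\bigl(\eps^{-1}\log^3(2\eps^2 n)\bigr).
  \]
  The lower bound holds on the real line, and for every $m \geq n$.
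\end{theorem}

Knowing $\OPT$ is worth exactly one of the three logarithmic factors.
For online sorting, this gives the answer for all array sizes and closes the gap left open in~\cite{packing,bertram,apv-sorting}.

\begin{theorem}\label{sorting}
  For every $m \geq n$, the optimal competitive ratio of deterministic algorithms for online sorting is
  \[
    \Theta\bigl(1+\eps^{-1}\log^2(2\eps^2 n)\bigr).
  \]
  For $m \leq 2n$, the same holds for online metric TSP when $\OPT$ is given.
\end{theorem}

The lower bounds are our main contribution.
They show that the algorithms of~\cite{apv-sorting,apv-tsp,scheduling} are optimal for $n^{-1/2+\delta} \leq \eps \leq 1$, for any fixed $\delta>0$.
Our upper bounds improve on the earlier ones when $\eps = n^{-1/2+o(1)}$ and $\eps\sqrt n \to \infty$, and, for general metrics, when $\eps \to \infty$.
Theorem~\ref{main} also answers the question of~\cite{apv-tsp} for deterministic algorithms.

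\begin{corollary}
  Deterministic online metric TSP admits competitive ratio $o(\sqrt n)$ if and only if $m-n = \omega(\sqrt n)$.
  It admits a polylogarithmic ratio if and only if $m-n \geq n/\log^{O(1)} n$.
\end{corollary}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:alg} proves the upper bounds of Theorems~\ref{main} and~\ref{sorting}, and Section~\ref{sec:opt} proves the lower bounds.
Section~\ref{sec:open} lists what remains open.
Two proofs are deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $s = m-n$ for the number of extra cells.
All hidden constants are absolute, and we place no restriction on running time.

The \emph{cost} $c(A)$ of a partially filled array is the sum of the distances between consecutive stored points.
By the triangle inequality, storing a further point never decreases it.
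An algorithm is \emph{$\Delta$-competitive} if its final cost is at most $\Delta\OPT$ on every input.
Any prefix of an input can be completed by repeating a point, which leaves its optimum unchanged.
Hence the same guarantee holds for every prefix.

We use one earlier result as a black box.

\begin{theorem}[Theorem 1 in~\cite{bertram}]\label{black-box}
  There is a deterministic online algorithm that places $N$ points of any metric space into $N$ cells at cost $O(\sqrt N\OPT)$.
\end{theorem}

\section{Our algorithm}\label{sec:alg}

We start with an informal description.
The algorithms of~\cite{apv-tsp,scheduling}, which develop the elementary trees of~\cite{apv-sorting}, set aside free pieces of the array of sizes $1,2,4,\ldots$ near every part of the input.
A piece is meant for a ball whose radius is proportional to its size.
A new point takes the smallest piece available to it and splits it up.
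The unknown optimum is handled by doubling two guesses, one for $\OPT$ and one for the number of points that arrive before the first guess fails.

We keep this scheme and add two things.
For small $\eps$, we cut off the hierarchy at radius $\eps\OPT$ and let Theorem~\ref{black-box} arrange its top level.
This turns each factor $\log n$ into $\log(2\eps^2n)$.
For large $\eps$, we hand out the free pieces in advance, along a short tour of the points seen so far.

Let $\eta = \min\{\eps,1\}$.
If $\eta\eps n < 8$, then $\sqrt n = O(1/\eta)$, and Theorem~\ref{black-box} gives all the claimed upper bounds.
So assume $\eta\eps n \geq 8$, which implies $s = \eps n$, and put
\[
  q = \lceil 1/\eta\rceil, \qquad B = \lfloor \eta\eps n/8\rfloor, \qquad L = \lceil\log(\eps^2 n)\rceil .
\]
Then $qB \leq s/4$ and $m/B \leq 32q^2$.

Let $G$ be the smallest element of $\{0\}\cup\{2^t : t\in\mathbb Z\}$ that is at least the optimum of the points seen so far.
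A \emph{phase} is a maximal period during which $G$ is constant.
The values of $G$ in the different phases sum to at most $4\OPT$.

In each phase we maintain sets $C_0,\ldots,C_L$ of \emph{centers}, initially empty.
An arriving point is added to $C_i$ unless $C_i$ has a center within distance $r_i = G/(q2^i)$ of it.
The \emph{center of $x$ in $C_i$} is the first one within distance $r_i$ of $x$.
The centers in $C_i$ are more than $r_i$ apart and lie on a walk of length at most $G$, so $|C_i| \leq q2^i$.

\begin{definition}
  A \emph{chunk} is a sequence of cells together with a point, its \emph{anchor}.
  Its \emph{loop cost} is the length of the closed walk that starts at the anchor, visits in order the points eventually stored in the chunk, and returns to the anchor.
\end{definition}

All chunks originate from the following subroutine.
It divides the array into $\lfloor m/B\rfloor$ \emph{slots} of $B$ consecutive cells, which serve as the cells of a single run of the algorithm of Theorem~\ref{black-box}.
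It also keeps $q$ \emph{lanes}, each with at most one current slot.
The lanes keep their slots when a phase ends.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Request($x,b$)}, for a point $x$ of the current phase and $b \leq B$
  \begin{enumerate}
    \item If the center of $x$ in $C_0$ is the $j$th one, use lane $j$.
    \item Take the next $b$ cells of the lane's slot, from left to right.
          If a cell is needed and the lane has none left, feed $x$ to the algorithm of Theorem~\ref{black-box}, and continue in the slot that it picks.
    \item Return these cells as a chunk with anchor $x$.
  \end{enumerate}
\end{tcolorbox}

Define the \emph{charge} of a request as $r_0$ plus the loop cost of the returned chunk.

\begin{lemma}\label{request}
  If at most $m-qB$ cells are requested in total, then all requests succeed, and the final cost is $O(q\OPT)$ plus a constant times the sum of the charges.
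\end{lemma}
\begin{proof}
  If we ran out of slots, at least $\lfloor m/B\rfloor+1-q$ slots would be used up, and these have more than $m-qB$ cells.

  Each returned chunk consists of at most two parts, each inside one slot.
  The loop costs of the parts sum to at most twice that of the chunk.
  It therefore remains to bound the walk through the anchors of the parts, in array order.
  Two consecutive anchors in a slot are within distance $2r_0$ if they come from the same phase.
  Otherwise they are within distance $G$, for the later phase, and this happens at most once per lane and phase.
  At the price of a factor two, we can return to the first anchor of each slot before leaving the slot.
  What is left is the walk through these first anchors, which has length $O(\sqrt{m/B}\OPT) = O(q\OPT)$ by Theorem~\ref{black-box}.
\end{proof}

Next we describe how to handle a \emph{segment} of at most $k$ consecutive points of one phase, where $k\leq n$.
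Let $H$ be the largest integer with $q2^H \leq \eps k/(8L)$, or $H=0$ if that integer is negative.
Then
\[
  H \leq L, \qquad 2^H \leq B, \qquad q2^H > \eps k/(16L).
\]
For $0 \leq \ell < H$, every center in $C_{H-\ell}$ gets a \emph{shelf of class $\ell$}, which can hold one chunk of $2^\ell$ empty cells.
The total capacity of the shelves is at most $Hq2^H \leq \eps k/8$.
In particular, it is at most $B$ if $\eps>1$.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Fill-Segment($k$)}
  \begin{enumerate}
    \item Start with empty shelves. Chunks left by earlier segments are abandoned.
    \item If $\eps>1$, order the existing shelves along a shortest closed walk through their centers.
          Request their total capacity, with the first center as anchor.
          Cut the result into consecutive chunks, one for each shelf, anchored at its center.
    \item For each point $x$ of the segment:
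          \begin{enumerate}
            \item Update the centers. For $\ell<H$, let $S_\ell$ be the class-$\ell$ shelf of the center of $x$ in $C_{H-\ell}$.
            \item Take the chunk from the first non-empty shelf $S_\ell$.
                  If there is none, set $\ell=H$ and take the chunk Request$(x,2^H)$.
            \item Store $x$ in the first cell of the chunk.
                  Cut the rest into chunks of sizes $1,2,\ldots,2^{\ell-1}$ with anchor $x$, and put them on $S_0,\ldots,S_{\ell-1}$.
          \end{enumerate}
  \end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{segment}
  Fill-Segment$(k)$ leaves at most $\eps k/8$ requested cells empty.
  The charges of its requests sum to
  \[
    O\bigl(G(1 + L^2/\eps + LE/(q2^H))\bigr),
  \]
  where $E$ is the total capacity of the shelves of this segment that were not filled in step 2.
  If $\eps\leq 1$, the last term can be omitted.
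\end{lemma}
\begin{proof}
  Every requested cell that is still empty lies on a shelf, which gives the first statement.

  The charge in step 2 is $O(G)$ plus the loop costs of the chunks put on the shelves.
  A chunk that is never taken has loop cost zero.
  When $x$ takes a chunk of size $2^\ell$, its anchor is within distance $2r_{H-\ell}$ of $x$.
  So its loop cost is at most $4r_{H-\ell}$ plus the loop costs of the chunks cut from it.
  The total charge is thus $O(G+\sum_{\ell=0}^{H} N_\ell r_{H-\ell})$, where $N_\ell$ is the number of chunks of size $2^\ell$ taken.

  Consider the number of points stored in this segment plus the number of cells on shelves of class less than $\ell$.
  It grows by $2^\ell$ when a chunk of size at least $2^\ell$ is taken, and is unchanged when a smaller one is taken.
  During step 3 it grows by at most $k+E$ in total.
  Hence $N_\ell r_{H-\ell} \leq G(k+E)/(q2^H)$.
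  Now sum over $\ell$ and use $q2^H > \eps k/(16L)$.
  If $\eps\leq1$, then $E \leq k$.
\end{proof}

The full algorithm is as follows.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Fill-Array}

  In each phase, until the phase ends:
  \begin{enumerate}
    \item For each of the first $q^2$ points $x$, update the centers and store $x$ in Request$(x,1)$.
    \item Run Fill-Segment$(k)$ for $k=q^2, 2q^2, 4q^2,\ldots$ on the following points.
  \end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{upper}
  Fill-Array stores all $n$ points, at cost $O\bigl((L^3/\eps+L^2)\OPT\bigr)$.
\end{theorem}
\begin{proof}
  A segment with parameter $k$ is preceded by exactly $k$ points of its phase.
  So the parameters of all segments sum to at most $2n$, and at most $n+s/4 \leq m-qB$ cells are requested.
  Thus Lemma~\ref{request} applies.

  Consider one phase.
  Step 1 is charged $q^2r_0 = qG$.
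  There are at most $1+\log(n/q^2) \leq L+1$ segments.
  If $\eps>1$, then $q=1$, and a center added to $C_i$ during a segment contributes at most $2^{-i}$ to the value $E/(q2^H)$ of that segment.
  Since $|C_i|\leq 2^i$, these values sum to at most $L$ over the phase.
  By Lemma~\ref{segment}, the phase is charged $O(G(q+L^3/\eps+L^2))$.
  Summing over the phases finishes the proof, as $q \leq 1+1/\eps$.
\end{proof}

If $m\leq n\log n$, then $\eps\leq L$, and we get the upper bound of Theorem~\ref{main}.

If $\OPT$ is given, we use a single phase with $G=\OPT$, consisting of a single segment with $k=n$.
For $\eps\leq1$, Lemmas~\ref{request} and~\ref{segment} give ratio $O(L^2/\eps)$.
For online sorting with $\eps>1$, we also fix $C_i$ in advance, as the midpoints of $2^i$ equal parts of $[0,1]$.
Then $E=0$ and the ratio is $O(1+L^2/\eps)$, as in~\cite{apv-sorting}.
This proves the upper bounds of Theorem~\ref{sorting}.

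\section{Optimality}\label{sec:opt}

From now on all points are real numbers, and the parameters of Section~\ref{sec:alg} are no longer in use.
Again we begin informally.

Think of the empty cells close to filled cells as a \emph{stock}, where each cell is kept for values similar to those of its neighbors.
The algorithm can only afford a stock of $W=O(s)$ cells.
The adversary looks for nested intervals of values, at about $L$ scales, in which the stock is scarce, and serves points in the innermost one.
This idea comes from the lower bounds for list labeling of Dietz and Zhang~\cite{dz} and Bul\'anek, Kouck\'y, and Saks~\cite{bks}.
The density of the stock starts at about $W$, so at a typical scale it can drop by only about $W/L$.
The algorithm must then restock an interval of length $\rho$ after about $\rho W/L$ points.
If restocking costs $\rho$, then $k$ points cost $kL/W$ per scale, and $kL^2/W$ in total.

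The difficulty is that restocking can be free.
The empty cells between two stored values accept any monotone sequence between these values at no cost, and the algorithm need not decide in advance how to distribute it.
We therefore let the adversary \emph{forecast} the future contents of the empty cells by linear extrapolation.
When the forecast is wrong, the array bends, viewed as a function from cells to values.
We show that the bends at all scales can be charged to the cost.
This multiscale accounting is in the spirit of Jones's traveling salesman theorem~\cite{jones}, although we use no result from there.

\subsection{Reduction to a single round}

For distinct filled cells $i,i'$, let $\slope(i,i') = (A[i']-A[i])/(i'-i)$.
Let $\psi(u) = |u|-\ln(1+|u|)$.

\begin{definition}
  For $\kappa>0$, the \emph{discounted cost} of $A$ is
  \[
    \Lambda_\kappa(A) = \kappa^{-1}\sum (i'-i)\,\psi(\kappa\slope(i,i')),
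  \]
  where the sum is over consecutive filled cells $i<i'$.
  Given an integer $L$, the \emph{reserve} $\res(A)$ is the number of empty cells within distance $3\cdot2^L$ of a filled cell.
\end{definition}

The function $\psi$ is convex and $0\leq\psi(u)\leq|u|$.
Hence $0\leq\Lambda_\kappa(A)\leq c(A)$, and $\Lambda_\kappa(A)$ does not decrease when a point is stored or when $\kappa$ grows.
Both lower bounds follow from the next lemma, which we prove in Sections~\ref{sec:forecast} and~\ref{sec:adversary}.

\begin{lemma}\label{round}
  There are constants $c_1,c_2>0$ such that the following holds for all sufficiently large $L$.
  Let $L2^L\leq W\leq L^3k$, let $I$ be an interval, and put $\kappa=c_1W/(L|I|)$.
  Start from any array $A$ whose first and last cells are filled and which has at least $k$ empty cells.
  Then an adversary can serve at most $k$ points of $I$ so that, however they are placed, one of the following holds at the end:
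  \begin{enumerate}[label=\textnormal{(\roman*)}]
    \item $\res(A)>W$;
    \item $c(A)>L^4k|I|/W$;
    \item $\Lambda_\kappa(A)$ has grown by at least $c_2L^2k|I|/W$.
  \end{enumerate}
\end{lemma}

We call one application of the lemma a \emph{round}.
To rule out a large reserve, we finish the input with copies of a distant point, as in~\cite{packing}.
To gain the third logarithm, we repeatedly move to a larger range of values, as in the lower bound of~\cite{apv-tsp}.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{sorting}]
  We may assume that $\eps^2n$ exceeds a large constant.
  Indeed, extra cells never hurt, so the bound $\Omega(\sqrt n)$ that we obtain for $s$ a large constant times $\sqrt n$ carries over to all smaller $s$.
  Thus $s=\eps n$.
  Put $L=\lfloor\frac14\log(\eps^2n)\rfloor$, so that $s\geq16^L/\eps$.
  Fix a $\Delta$-competitive algorithm, where $\Delta\geq1$, and let $c_0>0$ be a sufficiently small constant.

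  Our inputs consist of \emph{stages} $p=1,\ldots,P$, with points from intervals $I_p$, followed by a final stage that brings the number of points to $n$.
  Let $A_p$ be the array that contains only the points of stage $p$, extended at both ends by a cell holding $\min I_p$.
  The rounds of stage $p$ are played on $A_p$.
  Note that $c(A_p)\leq c(A)+2|I_p|$.
  A \emph{run} is a maximal sequence of consecutive stored points of $A$ from one stage.

  \begin{claim}
    If the final array has $N$ runs, then $\sum_{p=1}^P\res(A_p)\leq s+6\cdot2^L(N+P)$.
  \end{claim}
  \begin{claimproof}
    Consider a cell counted by $\res(A_p)$.
    If it lies between two points of one run of stage $p$, then it is one of the $s$ cells that stay empty, and it lies inside no other run.
    Otherwise it is within distance $3\cdot2^L$ of an end of a run of stage $p$, or of an end of $A_p$.
  \end{claimproof}

  \emph{Online sorting.}
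  Suppose that $\Delta\leq c_0L^2/\eps$, so in particular $\eps\leq c_0L^2$.
  There is one stage, with $I_1=[0,1/2]$.
  It consists of the point $0$ and one round with $k=\lfloor n/2\rfloor$ and $W=2s$.
  The final stage consists of copies of $1$.
  The hypotheses of Lemma~\ref{round} hold, and $k|I_1|/W\geq1/(12\eps)$.
  Since $c(A_1)\leq2\Delta$, outcomes (ii) and (iii) are impossible.
  So $\res(A_1)>2s$.
  Each boundary between runs costs at least $1/2$, so there are at most $2\Delta+1$ runs.
  The claim gives $s=O(2^L\Delta)=O(2^LL^2/\eps)$, contradicting $s\geq16^L/\eps$.

  \emph{The real line.}
  Suppose that $\Delta\leq c_0L^3/\eps$, so in particular $\eps\leq c_0L^3$.
  Let $I_p=[2\cdot3^p,3^{p+1}]$.
  During stage $p$ we have $c(A)\leq3\Delta|I_p|$, and hence $c(A_p)\leq5\Delta|I_p|$.
  The stage consists of rounds $t=0,\ldots,L-1$ with parameters
  \[
    k_t=2^t\lceil4^L/\eps^2\rceil,\qquad W_t=16\eps k_t,
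  \]
  and it ends as soon as a round has outcome (i).
  The hypotheses of Lemma~\ref{round} hold, and $W_t\leq16\cdot8^L/\eps\leq s$.

  Outcome (ii) would contradict $c(A_p)\leq5\Delta|I_p|$.
  So would outcome (iii) in all $L$ rounds: as $\kappa$ increases from round to round, the increments of the discounted cost add up, giving $c(A_p)\geq c_2L^3|I_p|/(16\eps)$.
  Hence the stage ends in some round $t(p)$ with $\res(A_p)>W_{t(p)}$, after at most $2k_{t(p)}=W_{t(p)}/(8\eps)$ points.

  We stop after the first stage $P$ with $\sum_{p\leq P}W_{t(p)}\geq2s$.
  This sum is at most $3s$.
  So at most $3n/8$ points have been served, and $P\leq3s/W_0$.
  The final stage consists of copies of a point of $I_{P+1}$.

  The points of stage $p$ are at distance at least $|I_p|$ from all earlier points.
  So the stage creates $O(\Delta)$ runs, each of which splits at most one older run.
  Thus $N=O(\Delta P)$, and the claim gives
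  \[
    2s<s+O(2^L\Delta s/W_0)=s+O(sL^3/2^L),
  \]
  a contradiction.
\end{proof}

\subsection{The forecast}\label{sec:forecast}

We turn to the proof of Lemma~\ref{round}.
Multiply all values by $\kappa$.
Then $|I|=c_1W/L$, outcome (ii) reads $c(A)>c_1L^3k$, and for outcome (iii) we need $\Lambda_1(A)$ to grow by $\Omega(kL)$.

Call the cells that are filled at the start of the round \emph{old}, and those filled during the round \emph{new}.
The following definitions apply separately to each \emph{old gap}, that is, to each pair $a<b$ of consecutive old cells and the cells between them.

We maintain sets of filled cells $F_0\supseteq\cdots\supseteq F_L$, all initially equal to $\{a,b\}$.
When a cell $i$ is filled, its \emph{rank} $\lambda(i)$ is the largest $\lambda\leq L$ such that $i$ has distance at least $2^\ell$ from $F_\ell$ for all $\ell\leq\lambda$.
We add $i$ to $F_0,\ldots,F_{\lambda(i)}$.
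The old cells have rank $L$.
If $\lambda(i)<L$, then at this moment there is a cell $i^+\in F_{\lambda(i)+1}$ with
\[
  2^{\lambda(i)}\leq|i-i^+|<2^{\lambda(i)+1},
\]
and we set $u_i=\slope(i,i^+)$.
If $\lambda(i)=L$, we set $u_i=\slope(a,b)$.
The \emph{line} of $i$ is the function $g_i(t)=A[i]+u_i(t-i)$.

For $0\leq\ell\leq L$, cut the cells $a+1,\ldots,b-1$ from the left into \emph{blocks of level $\ell$}, each with $2^\ell$ cells except possibly the last.
The block of level $\ell+1$ containing a block is its \emph{parent}.
A block of level $\ell$ is \emph{open} once some cell of $F_\ell$ is within distance $2^{\ell+1}-2$ of it.
The first such cell is its \emph{owner}, with ties between $a$ and $b$ broken arbitrarily.
We note four consequences.
\begin{itemize}[topsep=2pt,itemsep=1pt,parsep=1pt]
  \item A block of level $0$ is open if and only if its cell is filled.
  \item The parent of an open block is open, because every cell of $F_\ell$ is within distance $2^{\ell+1}-1$ of $F_{\ell+1}$.
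  \item A block that opens during the round has exactly $2^\ell$ cells, since a shorter block is adjacent to $b$ and is open from the start.
        Its owner is the cell just filled, and all its cells are within distance $3\cdot2^\ell-3$ of that cell.
  \item At most five blocks of each level open at the same time.
\end{itemize}

Identify a cell $i$ with the interval $[i-\frac12,i+\frac12]$.
For a set $D$ of cells and a line $g$, let $gD$ be the image under $g$ of the Lebesgue measure on $D$.
Put $\omega_0=0$ and $\omega_\ell=1+\ell/L$ for $1\leq\ell\leq L$.

\begin{definition}
  The \emph{forecast} is the following measure $\nu$ on the real line.
  Each cell $t$ that lies in an open block contributes $\omega_\ell\,g_i\{t\}$, where $\ell$ and $i$ are the level and owner of the smallest open block containing $t$.
\end{definition}

The forecast depends only on the past, and its total mass is at most $2\res(A)$.

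Suppose that a block $D$ of level $\ell<L$ opens with owner $i$, and let $i'$ be the owner of its parent.
We process simultaneous openings from the highest level down.
Then $\sigma_D+\tau_D$ is subtracted from the forecast, where
\begin{equation}\label{update}
  \sigma_D=\omega_{\ell+1}(g_{i'}D-g_iD),\qquad\tau_D=(\omega_{\ell+1}-\omega_\ell)\,g_iD.
\end{equation}
The signed measure $\sigma_D$ corrects the forecast, and $\tau_D\geq0$ is stock that is used up.
The weights $\omega_\ell$ make every opening use up some stock.
This is what allows $W$ to be much larger than $k$.

To measure the size of a correction, let
\[
  \chi(u)=\sign(u)\ln(1+|u|),\qquad\theta(h)=h-1+e^{-h}.
\]
The \emph{surprise} $h_D$ is the diameter of the set $\{\chi(u_i),\chi(u_{i'}),\chi(\slope(i,i'))\}$, or $0$ if $i=i'$.
We prove the next two lemmas in Appendix~\ref{app}.

\begin{lemma}\label{calculus}
  Let $u,v$ be reals and $h=|\chi(u)-\chi(v)|$.
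  \begin{enumerate}[label=\textnormal{(\alph*)}]
    \item $|u-v|\leq(e^h-1)(1+|v|)$ and $1+|u|\leq e^h(1+|v|)$.
    \item $\psi(u)-\psi(v)-\psi'(v)(u-v)\geq\theta(h)$.
    \item On $[0,\infty)$, the function $\theta$ is convex and increasing, $\theta(h)=\Theta(\min\{h,h^2\})$, and $\theta(th)\leq t^2\theta(h)$ for $t\geq1$.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{surprise}
  The sum of $|D|\,\theta(h_D)$, over all blocks $D$ of level less than $L$ that open during the round, is at most a constant times the growth of $\Lambda_1(A)$.
\end{lemma}

\subsection{The adversary}\label{sec:adversary}

It remains to force many surprises.
We define a bounded potential of the forecast that rises by $\Omega(L)$ with almost every point, up to losses that can be charged to surprises.

Let $K=2^{60}$ and $J=\lfloor L/(2\log(2eK))\rfloor$, and choose $c_1=32\log(2eK)$, so that $c_1\geq 8L/J$.
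For $1\leq j\leq J$, put
\[
  \alpha_j=(j/J)^{22},\qquad a_j=16J/j,\qquad\beta_j=\alpha_ja_j=16(j/J)^{21},\qquad R_j=\lceil KJ/j\rceil.
\]
Define scales by $\rho_J=2^{L/2}$ and $\rho_{j-1}=R_j\rho_j$ for $2\le j\le J$.
Since $\prod_jR_j\leq(2eK)^J\leq2^{L/2}$, we have $\rho_1\leq2^L$.
The choice of $K$ gives $\beta_{j+1}\rho_{j+1}\leq\alpha_j\rho_j/2$, and therefore
\begin{equation}\label{tail}
  \sum_{j'>j}\beta_{j'}\rho_{j'}\leq\alpha_j\rho_j\leq\beta_j\rho_j.
\end{equation}

The \emph{tent} with center $z$ and width $\rho$ is the function $\varphi(t)=\max\{0,1-|t-z|/\rho\}$.
We write $\nu(\varphi)=\int\varphi\,d\nu$, and call $\nu(\varphi)/\rho$ the \emph{density} of the tent.
Fix $\lfloor|I|/(2\rho_1)\rfloor\geq|I|/(4\rho_1)$ tents of width $\rho_1$ whose supports lie in $I$ and do not overlap.

\begin{definition}
  A \emph{chain} is a sequence of tents $\varphi_1,\ldots,\varphi_J$, with widths $\rho_j$ and centers $z_j$, such that $\varphi_1$ is one of the fixed tents and, for $j\geq2$, $z_j=z_{j-1}+t\rho_j$ for an integer $t$ with $|t|<R_j$.
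  If $d_j$ is the density of $\varphi_j$, the \emph{scores} of the chain are
  \[
    s_1=J-d_1,\qquad s_j=d_{j-1}-d_j+2-\frac1{\varphi_{j-1}(z_j)}\quad(j\geq2).
  \]
  The \emph{potential} $\Psi(\nu)$ is the maximum of $\sum_j\alpha_j\rho_j\min\{a_j,s_j\}$ over all chains.
  An index $j<J$ is \emph{good} for a chain if $s_j+1+1/\varphi_j(z_{j+1})\leq a_j$.
\end{definition}

The supports of the tents in a chain are nested.
A score rewards a drop in density and penalizes a move to the edge of the previous tent.

\begin{lemma}\label{chains}
  Let $\nu$ have mass at most $2W$.
  \begin{enumerate}[label=\textnormal{(\alph*)}]
    \item Every initial part of a chain, possibly empty, can be completed so that all added scores are non-negative.
          In particular, $0\leq\Psi(\nu)\leq32\cdot2^LJ^{-21}$.
    \item In a chain attaining $\Psi(\nu)$, all scores are at least $-1$.
          For each $1\le j^*<J$, at least $j^*/4$ of the indices in $(j^*/2,j^*]$ are good.
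  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) One of the fixed tents has density at most $8W/|I|=8L/c_1\leq J$, so we can get $s_1\geq0$.
  Now let $\varphi_{j-1}$ be given, and let $\varphi^z$ be the candidate for $\varphi_j$ with center $z$.
  By linear interpolation, $\varphi_{j-1}=\sum_z\varphi_{j-1}(z)\varphi^z$.
  Choose $z$ with probability $\varphi_{j-1}(z)/R_j$; these numbers sum to one.
  The expectation of $d_j$ is $d_{j-1}$, and that of $1/\varphi_{j-1}(z)$ is $(2R_j-1)/R_j<2$.
  So some choice has $s_j\geq0$.
  Finally, $\Psi(\nu)\leq2\beta_1\rho_1$ by~\eqref{tail}.

  (b) If $s_j<-1$, replace $\varphi_j,\ldots,\varphi_J$ using (a).
  This gains more than $\alpha_j\rho_j$ at index $j$, and by~\eqref{tail} it loses at most that much at later indices, contradicting maximality.
  Next, the scores telescope:
  \[
    \sum_{j\leq J}(s_j+1)+\sum_{j<J}\frac1{\varphi_j(z_{j+1})}=4J-2-d_J\leq4J.
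  \]
  All terms are non-negative, and an index $j\leq j^*$ that is not good contributes more than $16J/j^*$.
  So there are at most $j^*/4$ such indices, while $(j^*/2,j^*]$ contains at least $j^*/2$ integers.
\end{proof}

The adversary always serves the innermost center of a best chain.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Round-Adversary($L,k,W,I$)}

  Repeat $k$ times:
  \begin{enumerate}
    \item If $\res(A)>W$, stop.
    \item Compute the forecast $\nu$ and a chain attaining $\Psi(\nu)$.
    \item Serve the point $z_J$.
  \end{enumerate}
\end{tcolorbox}

Call a new cell $i$ \emph{steep} if $3(1+|u_i|)>2^{L/2}$.

\begin{lemma}\label{step}
  There is a constant $c_3>0$ such that the following holds.
  Suppose that a served point is stored in cell $i$, that no block of level $L$ opens, and that the forecasts $\nu$ before and $\nu'$ after this step have mass at most $2W$.
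  Then
  \[
    \Psi(\nu')-\Psi(\nu)\geq c_3L\cdot\mathbf 1[i\text{ is not steep}]-O\Bigl(1+\sum_D|D|\bigl(\theta(h_D)+L^{-4}\bigr)\Bigr),
  \]
  where the sum is over the blocks that open in this step.
\end{lemma}
\begin{proof}
  Let $\varphi_1,\ldots,\varphi_J$ be the chosen chain and $x=z_J=A[i]$.
  For each block $D$ that opens, define its radius and depth by
  \[
    r_D=3|D|(1+|u_i|),\qquad j_D=\bigl|\{1\leq j<J:\rho_{j+1}\geq r_D\}\bigr|.
  \]
  The measure $\tau_D$ is supported within distance $r_D$ of $x$.
  Its mass $\mu_D$ is $|D|/L$ if $D$ has positive level, and $1+1/L$ if $D=\{i\}$ has level $0$.

  By~\eqref{update}, we can write $\nu(\varphi_j)-\nu'(\varphi_j)=b_j+e_j$, where
  \[
    b_j=\sum_{D:\,j\leq j_D}\tau_D(\varphi_j),\qquad e_j=\sum_D\sigma_D(\varphi_j)+\sum_{D:\,j>j_D}\tau_D(\varphi_j).
  \]
  We have $0\leq b_j\leq\rho_j$, since at most five blocks open per level, and those counted in $b_j$ have size at most $\rho_{j+1}/3$.

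  \begin{claim}
    $\displaystyle\Psi(\nu')-\Psi(\nu)\geq\sum_{j\text{ good}}\alpha_jb_j-\sum_{j<J}\frac{\alpha_{j+1}b_j}{R_{j+1}}-4\sum_j\beta_j\min\{\rho_j,|e_j|\}$.
  \end{claim}
  \begin{claimproof}
    Let $j_0$ be the first index with $|e_j|>\rho_j$, or $J+1$ if there is none.
    Keep the tents before index $j_0$, and complete the chain for $\nu'$ using Lemma~\ref{chains}(a).
    For $j<j_0$, the quantity $\rho_js_j$ grows by
    \[
      b_j+e_j-(b_{j-1}+e_{j-1})/R_j,
    \]
    where the last term is absent for $j=1$.
    If $j$ is good, then $s_j+b_j/\rho_j\leq a_j$.
    Hence $\rho_j\min\{a_j,s_j\}$ grows by at least
    \[
      b_j\mathbf 1[j\text{ is good}]-|e_j|-(b_{j-1}+|e_{j-1}|)/R_j.
    \]
    We multiply by $\alpha_j$, sum, and use $\alpha_j+\alpha_{j+1}/R_{j+1}\leq\beta_j$.
    If $j_0\leq J$, then by~\eqref{tail} the discarded part of the chain was worth at most $2\beta_{j_0}\rho_{j_0}$.
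    The terms $\alpha_jb_j$ with $j\geq j_0$ sum to at most the same amount.
  \end{claimproof}

  The function $t\mapsto\min\{\rho_j,|t|\}$ is subadditive, so we can bound the right-hand side one block at a time.
  Fix $D$, drop the subscript from $r_D,\mu_D,h_D,\sigma_D,\tau_D$, and let $y=(j_D+1)/J\leq1$.

  \begin{claim}
    The block $D$ contributes at least $2^{-31}\mu J(j_D/J)^{24}$ to the first two sums together.
  \end{claim}
  \begin{claimproof}
    Assume $j_D\geq1$, as otherwise the contribution is zero.
    Let $j\leq j_D$ be good.
    The support of $\tau$ is within distance $\rho_{j+1}$ of $x$, which is within distance $\rho_{j+1}$ of $z_{j+1}$.
    On this support, therefore,
    \[
      \varphi_j\geq\varphi_j(z_{j+1})-2/R_{j+1}\geq1/(2a_j).
    \]
    So index $j$ adds at least $\mu\alpha_j/(2a_j)=\mu(j/J)^{23}/32$ to the first sum.
    By Lemma~\ref{chains}(b), the good indices in $(j_D/2,j_D]$ add at least $2^{-30}\mu j_D(j_D/J)^{23}$.
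    The contribution to the second sum is at most $\mu j_D(2j_D/J)^{23}/K$, which is less than half of that.
  \end{claimproof}

  \begin{claim}
    The block $D$ contributes $O\bigl(|D|\theta(h)+(|D|\min\{h,1\}^{1/4}+\sqrt{\mu|D|})\,y^{21}\bigr)$ to the third sum.
  \end{claim}
  \begin{claimproof}
    For $j\leq j_D+1$ we have $\beta_j\leq16y^{21}$.
    For $j=j_D+1+t$ with $t\geq1$, we have $\beta_j\leq16y^{21}(1+t)^{21}$ and $\rho_j\leq2^{1-t}r$.
    Since the scales decrease geometrically,
    \begin{equation}\label{scales}
      \sum_j\beta_j\min\{\rho_j/r,\,r/\rho_j\}^{1/2}=O(y^{21}).
    \end{equation}
    Also, a line $g$ of slope $u\neq0$ satisfies $(gD)(\varphi_j)\leq\rho_j/|u|$.
    So for every slope $u$,
    \begin{equation}\label{thin}
      \min\{\rho_j,\,2(gD)(\varphi_j)\}\leq3\rho_j/(1+|u|).
    \end{equation}

    First consider $\tau$.
    Index $j_D+1$ contributes $O(\mu y^{21})$.
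    For larger $j$, inequality~\eqref{thin} gives
    \[
      \min\{\rho_j,\tau(\varphi_j)\}=O\bigl(\min\{\mu,|D|\rho_j/r\}\bigr)=O\bigl(\sqrt{\mu|D|\rho_j/r}\bigr).
    \]
    By~\eqref{scales} and $\mu\leq2|D|$, the total is $O(\sqrt{\mu|D|}\,y^{21})$.

    Now consider $\sigma$, and let $i'$ own the parent of $D$.
    If $i'=i$, then $\sigma=0$.
    Otherwise $|i-i'|\leq8|D|$, and for $t\in D$,
    \[
      g_i(t)-g_{i'}(t)=(\slope(i,i')-u_{i'})(i-i')+(u_i-u_{i'})(t-i).
    \]
    By Lemma~\ref{calculus}(a), this has absolute value $O((e^h-1)r)$.
    The tent $\varphi_j$ is bounded by $1$ and is $(1/\rho_j)$-Lipschitz.
    Using also~\eqref{thin} for both lines, we get
    \[
      \min\{\rho_j,|\sigma(\varphi_j)|\}=O\bigl(|D|\min\{1,\;e^h\rho_j/r,\;(e^h-1)r/\rho_j\}\bigr).
    \]
    If $h\leq1$, the minimum on the right is $O(h^{1/4}\min\{\rho_j/r,r/\rho_j\}^{1/2})$, and~\eqref{scales} gives a total of $O(|D|h^{1/4}y^{21})$.
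    If $h>1$, these minima sum to $O(h)=O(\theta(h))$ over all $j$, and we use $\beta_j\leq16$.
  \end{claimproof}

  We now combine the last two claims.
  Let $D$ have positive level, so that $\mu=|D|/L$.
  Since $J=\Theta(L)$, its gain is $\Omega(|D|y^{24})-O(|D|L^{-24})$.
  By Young's inequality, for every constant $\delta>0$ and every $\xi\geq0$,
  \[
    \xi y^{21}\leq\delta y^{24}+O_\delta(\xi^8).
  \]
  Apply this with $\xi=\min\{h,1\}^{1/4}$ and with $\xi=L^{-1/2}$, for a sufficiently small $\delta$.
  The gain absorbs the terms $\delta|D|y^{24}$, so the net contribution of $D$ is at least $-O(|D|(\theta(h)+L^{-4}))$.

  The block $D=\{i\}$ of level $0$ loses $O(1+\theta(h))$.
  Its gain is non-negative, and is $\Omega(L)$ if $i$ is not steep, as then $j_D=J-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{round}]
  Run Round-Adversary, and assume that neither (i) nor (ii) holds at the end.
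  Then $k$ points were served, and the reserve never exceeded $W$.
  Every cell of a block opened during the round is either new or part of the final reserve.
  So at each level, these blocks have at most $k+W\leq2L^3k$ cells in total.

  In particular, a block of level $L$ opens in at most $2L^3k/2^L\leq k/4$ steps.
  By Lemma~\ref{chains}(a), these steps lower the potential by $O(L^3kJ^{-21})=O(k)$ in total.

  \begin{claim}
    At most $k/4$ cells are steep.
  \end{claim}
  \begin{claimproof}
    For a new cell $i$ of rank $\lambda<L$, the value $|u_i|$ is at most $2^{-\lambda}$ times the cost of the array between $i$ and $i^+$.
    The new cells of rank $\lambda$ in an old gap are at least $2^\lambda$ apart, so these intervals have bounded overlap.
    The new cells of rank $L$ in an old gap $(a,b)$ have $\sum|u_i|\leq|A[b]-A[a]|$.
    Thus $\sum_i|u_i|=O(c(A))=O(L^3k)$ over all new cells, and $O(L^3k/2^{L/2})$ of them are steep.
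  \end{claimproof}

  Now sum Lemma~\ref{step} over the steps in which no block of level $L$ opens.
  At least $k/2$ of them gain $c_3L$.
  The terms $|D|L^{-4}$ sum to at most $2k$.
  The potential always lies between $0$ and $32\cdot2^LJ^{-21}=O(k)$.
  Therefore
  \[
    c_3Lk/2\leq O\Bigl(k+\sum_D|D|\theta(h_D)\Bigr).
  \]
  For large $L$, Lemma~\ref{surprise} shows that $\Lambda_1(A)$ has grown by $\Omega(kL)$, which is outcome (iii).
\end{proof}

\section{Open questions}\label{sec:open}

Our adversary reacts to the placements of the algorithm, so our lower bounds do not cover randomized algorithms against an oblivious adversary.
Randomization does not help for $m=n$~\cite{online-tsp}, but it saves almost a logarithmic factor in list labeling~\cite{see-saw}.
It would be interesting to know whether it helps here when $m=2n$.

For general metrics, we have not determined the ratio when $m$ is much larger than $n\log n$.
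There our algorithm gives $O(\log^2n)$.
As noted in~\cite{apv-tsp}, the ratio is open even with unlimited space.

\begin{thebibliography}{99}

\bibitem{scheduling}
A.~Aamand, M.~Abrahamsen, S.~Bartlmae, A.~Khan, L.~Kleist, and C.~D.~T\'oth.
Online geometric packing through online TSP scheduling.
arXiv:2607.22179, 2026.

\bibitem{packing}
A.~Aamand, M.~Abrahamsen, L.~Beretta, and L.~Kleist.
Online sorting and translational packing of convex polygons.
In \emph{SODA}, 2023.

\bibitem{online-tsp}
M.~Abrahamsen, I.~O.~Bercea, L.~Beretta, J.~Klausen, and L.~Kozma.
Online sorting and online TSP: randomized, stochastic, and high-dimensional.
In \emph{ESA}, 2024.

\bibitem{dynamic}
Y.~Azar, S.~Bhore, D.~Dey, D.~Panigrahi, O.~Vardi, and I.~Zhang.
Online and fully-dynamic sorting.
arXiv:2611.20473, 2026.

\bibitem{apv-sorting}
Y.~Azar, D.~Panigrahi, and O.~Vardi.
Nearly tight bounds for the online sorting problem.
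In \emph{SODA}, 2026. arXiv:2508.14287.

\bibitem{apv-tsp}
Y.~Azar, D.~Panigrahi, and O.~Vardi.
Online metric TSP: beyond the $\sqrt n$ barrier.
arXiv:2608.07369, 2026.

\bibitem{see-saw}
M.~A.~Bender, A.~Conway, M.~Farach-Colton, H.~Koml\'os, M.~Kouck\'y, W.~Kuszmaul, and M.~Saks.
Nearly optimal list labeling.
In \emph{FOCS}, 2024.

\bibitem{bertram}
C.~Bertram.
Online metric TSP.
In \emph{ESA}, 2025. arXiv:2504.17716.

\bibitem{bks}
J.~Bul\'anek, M.~Kouck\'y, and M.~Saks.
Tight lower bounds for the online labeling problem.
\emph{SIAM Journal on Computing}, 44(6), 2015.

\bibitem{dz}
P.~F.~Dietz and J.~Zhang.
Lower bounds for monotonic list labeling.
In \emph{SWAT}, 1990.

\bibitem{jones}
P.~W.~Jones.
Rectifiable sets and the traveling salesman problem.
\emph{Inventiones Mathematicae}, 102, 1990.

\bibitem{nw}
J.~Nirjhor and N.~Wein.
Improved online sorting.
arXiv:2508.14361, 2025.

\end{thebibliography}

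\appendix
\section{Deferred proofs}\label{app}

\subsection{Deferred inequalities}

\begin{proof}[Proof of Lemma~\ref{calculus}]
  The inverse of $\chi$ has derivative $e^{|w|}$ at $w$, and $e^{|\chi(v)|}=1+|v|$.
  Integrating from $\chi(v)$ to $\chi(u)$ gives
  \[
    (1-e^{-h})(1+|v|)\leq|u-v|\leq(e^h-1)(1+|v|),
  \]
  which implies (a).

  For (b), note that $\psi''(t)=(1+|t|)^{-2}$, so the left-hand side equals $\int_v^u(u-t)(1+|t|)^{-2}\,dt$.
  Substitute $w=\chi(t)$.
  The result is the integral of $|u-t|/(1+|t|)$ over $w$ between $\chi(v)$ and $\chi(u)$.
  By the lower bound above, the integrand is at least $1-e^{-|\chi(u)-w|}$, whose integral is $\theta(h)$.

  Part (c) follows from $\theta(0)=\theta'(0)=0$ and the fact that $\theta''(h)=e^{-h}$ is positive and decreasing.
\end{proof}

\subsection{Deferred bound on surprises}

\begin{proof}[Proof of Lemma~\ref{surprise}]
  It suffices to consider one old gap $(a,b)$.
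  Take the sets $F_t$ at the end of the round, and put $F_{L+1}=\{a,b\}$.
  A \emph{$t$-step} is an interval between consecutive cells of $F_t$.
  Let $w_t$ be the function on $(a,b)$ that equals $\chi(\slope(p,p'))$ on each $t$-step $(p,p')$, and let $\delta_t=|w_t-w_{t+1}|$ for $0\leq t\leq L$.

  The slope of a $(t+1)$-step is the length-weighted average of the slopes of the $t$-steps inside it.
  So the linear terms cancel when we integrate Lemma~\ref{calculus}(b) over it.
  Summing over all steps and all $t$, the terms with $\psi$ telescope, and we see that
  \[
    Z=\sum_{t=0}^L\int_a^b\theta(\delta_t)
  \]
  is at most the growth of $\Lambda_1(A)$ in this gap.

  For $p\in F_t$ and $t\leq L$, define
  \[
    \gamma_t(p)=\sum_{t'=t}^{\lambda(p)}\bigl(\delta_{t'}(p-)+\delta_{t'}(p+)\bigr).
  \]
  Here $p-$ and $p+$ denote one-sided limits, and sides outside $(a,b)$ are omitted.

  \begin{claim}
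    $\sum_{t=0}^L\sum_{p\in F_t}2^t\theta(\gamma_t(p))=O(Z)$.
  \end{claim}
  \begin{claimproof}
    Jensen's inequality with geometric weights of ratio $9/10$, together with Lemma~\ref{calculus}(c), gives
    \[
      \theta(\gamma_t(p))=O\Bigl(\sum_{t'=t}^{\lambda(p)}(10/9)^{t'-t}\bigl(\theta(\delta_{t'}(p-))+\theta(\delta_{t'}(p+))\bigr)\Bigr).
    \]
    Multiply by $2^t$ and sum over $t$.
    Each term $\theta(\delta_{t'}(p\pm))$ gets total coefficient $O(2^{t'})$.
    A $t'$-step on which $\delta_{t'}\neq0$ has a new endpoint, and therefore has length at least $2^{t'}$.
  \end{claimproof}

  For distinct $p,p'\in F_t$, let $V_t(p,p')$ be the sum of $\gamma_t$ over the cells of $F_t$ between $p$ and $p'$, inclusive.
  Let $V(p)=V_{\lambda(p)}(p,p^+)$ if $\lambda(p)<L$, and $V(p)=0$ otherwise.

  \begin{claim}
    Let $D$ have level $\ell$ and owner $i$, and let its parent have owner $i'\neq i$.
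    Then $h_D\leq4V_\ell(i,i')+V(i)+V(i')$.
  \end{claim}
  \begin{claimproof}
    A new cell $p\in F_t$ lies in the interior of a $(\lambda(p)+1)$-step, so the jump of $w_t$ at $p$ is at most $\gamma_t(p)$.
    For distinct $p,p'\in F_t$, the value $\chi(\slope(p,p'))$ lies between the minimum and maximum of $w_t$ between $p$ and $p'$.
    It is therefore within $V_t(p,p')$ of every one-sided limit of $w_t$ at $p$ or $p'$.

    It follows that, for $p\in F_\ell$, the value $\chi(u_p)$ is within $\gamma_\ell(p)+V(p)$ of every one-sided limit of $w_\ell$ at $p$.
    For $\lambda(p)<L$, apply the previous paragraph to $p$ and $p^+$ with $t=\lambda(p)$, and then pass from $w_{\lambda(p)}$ to $w_\ell$.
    For $\lambda(p)=L$, use that $w_{L+1}$ is the constant $\chi(u_p)$.

    Both $i$ and $i'$ lie in $F_\ell$.
    So $\chi(u_i)$ is within $2V_\ell(i,i')+V(i)$ of $\chi(\slope(i,i'))$, and likewise for $i'$.
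  \end{claimproof}

  Any two cells of $F_t$, other than the pair $a,b$, are at least $2^t$ apart.
  Moreover, $|i-i'|\leq8\cdot2^\ell$ and $|p-p^+|<2^{\lambda(p)+1}$.
  So the second claim bounds $h_D$ by a sum of $O(1)$ terms $\gamma_t(p)$ with $t\geq\ell$.
  By Lemma~\ref{calculus}(c), $\theta(h_D)$ is at most a constant times the sum of the corresponding values $\theta(\gamma_t(p))$.

  Fix $t$ and $p$.
  The term $\gamma_t(p)$ occurs in $V_\ell(i,i')$ only if $\ell=t$ and $D$ is within distance $O(2^t)$ of $p$.
  It occurs in $V(p')$ for $O(1)$ cells $p'$, all of rank $t$, and each of these owns $O(1)$ blocks of each level.
  Hence it is used for $O(1)$ blocks $D$ of each level $\ell\leq t$, and these blocks have total size $O(2^t)$.
  The first claim now gives $\sum_D|D|\theta(h_D)=O(Z)$.
\end{proof}

\end{document}
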